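\documentclass[10pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}

\begin{document}

\title{Triangle-free subcubic graphs are $(14:5)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(a:b)$-coloring of a graph gives each vertex $b$ out of $a$ colors so that adjacent vertices have no color in common.
Dvo\v{r}\'{a}k, Sereni and Volec showed that triangle-free graphs of maximum degree at most three have fractional chromatic number at most $14/5$, and they asked whether a single integer $t$ makes all these graphs $(14t:5t)$-colorable.
Liu showed that they are $(516:180)$-colorable, which is a ratio of $43/15$.
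In this paper, we answer the question with $t=1$.
Both the ratio and the number of colors are best possible.
Consequently, all triangle-free subcubic graphs are $(a:b)$-colorable if and only if $a/b \geq 14/5$.
\end{abstract}

\section{Introduction}

Write $[a]=\{1,2,\dots,a\}$.
An {\it $(a:b)$-coloring} of a graph $G$ assigns a $b$-element subset of $[a]$ to each vertex so that the two ends of every edge get disjoint sets.
In other words, it is a homomorphism from $G$ to the Kneser graph $K(a,b)$.
The least possible ratio $a/b$ is the {\it fractional chromatic number} $\chi_f(G)$.
A bound on $\chi_f$ for a class of graphs says nothing about the number of colors, which may have to grow with the graph.

A graph is {\it subcubic} if all its degrees are at most three.
By a theorem of Staton \cite{s}, a triangle-free subcubic graph on $n$ vertices has an independent set of size at least $5n/14$.
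Fajtlowicz \cite{f} observed that the generalized Petersen graph $P(7,2)$, with $14$ vertices and independence number $5$, attains this bound.
Heckman and Thomas \cite{ht} conjectured the stronger statement that $\chi_f(G) \leq 14/5$ for every triangle-free subcubic graph $G$.
The bounds $3-3/64$, $3-3/43$, $32/11$ and $43/15$ were obtained by Hatami and Zhu \cite{hz}, Lu and Peng \cite{lp}, Ferguson, Kaiser and Kr\'{a}l' \cite{fkk}, and Liu \cite{liu}, respectively.
Dvo\v{r}\'{a}k, Sereni and Volec \cite{dsv} then proved the conjecture.
Later Dvo\v{r}\'{a}k, Lidick\'{y} and Postle \cite{dlp} showed, with the aid of a computer, that $\chi_f(G) \leq 11/4$ when $G$ is connected and is not one of two graphs on $14$ vertices.

The inductive steps in \cite{dsv} and \cite{dlp} average one coloring for each vertex of the graph, so neither proof bounds the number of colors by a constant.
This led to the following question.

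\begin{question} \cite{dsv} \label{question}
Is there a positive integer $t$ such that all triangle-free subcubic graphs are $(14t:5t)$-colorable?
\end{question}

To our knowledge, the best previous result with a fixed number of colors is that of Liu \cite{liu}, whose bound $43/15$ is realized by a $(516:180)$-coloring.
We answer Question \ref{question} with the smallest possible value of $t$.

\begin{theorem} \label{main}
Every triangle-free subcubic graph has a $(14:5)$-coloring.
\end{theorem}

This determines the optimal number of colors for every $b$.

\begin{cor} \label{all b}
Let $a$ and $b$ be positive integers.
All triangle-free subcubic graphs are $(a:b)$-colorable if and only if $a \geq 14b/5$.
\end{cor}

\begin{pf}
In $P(7,2)$ a color appears on at most five vertices, so $5a \geq 14b$ is necessary.
Conversely, write $b=5m+r$ with $0 \leq r \leq 4$.
Take $m$ copies of a $(14:5)$-coloring and $r$ copies of a proper $3$-coloring, which exists by Brooks' Theorem, on disjoint sets of colors.
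This uses $14m+3r=\lceil 14b/5 \rceil$ colors.
\end{pf}

\bigskip

The only outside result used in the proof of Theorem \ref{main} is Brooks' Theorem \cite{b}, in the form that subcubic graphs containing no $K_4$ are $3$-colorable.
So we also obtain a new and short proof of the conjecture of Heckman and Thomas.

\section{Outline of the proofs and notations}

We start from a proper $3$-coloring with classes $A,B,S$ in which $S$ is as small as possible, and we color the graph in two rounds with seven colors each.
In the first round, we precolor each vertex of $B$ with one color, and we extend this so that each vertex of $A$ gets four colors and each $s \in S$ gets $4-\lvert N(s) \cap A \rvert$ colors.
In the second round, $A$ and $B$ exchange roles.
Altogether, a vertex of $A \cup B$ gets $4+1$ colors, and $s \in S$ gets $8-\deg(s) \geq 5$ colors.

The minimality of $S$ leaves only two types of components in the subgraph induced by $A \cup S$.
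For the first type, every precoloring extends.
A component of the second type is a path, and it imposes mild conditions on the precoloring, which can be met greedily with seven colors.
The greedy argument can fail at certain $4$-cycles.
To remove them, we prove a stronger statement that allows some triangles.

Several ingredients come from Liu \cite{liu}: precoloring one class of a $3$-coloring and extending by list coloring, finding the precoloring as a $7$-coloring subject to local constraints, forcing certain pairs of vertices to be colored alike, and the role of the graph $L_0$ defined below.
Liu uses three symmetric rounds with $56$ colors each and incurs an error term.
The new points here are the use of two unbalanced rounds over a smallest class $S$, and the balance condition in Lemma \ref{path}, which replaces a long analysis of cases.
Our soft edges are modeled on the strengthened induction in \cite{dsv}: a soft edge acts like a path of length three whose inner vertices must each receive six colors.

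The paper is organized as follows.
Section 3 states three lemmas and derives Theorem \ref{main} from them.
The two structural lemmas are proved in Section 4.
Section 5 deals with extending a precoloring to one component, and Section 6 constructs the precoloring.
Section 7 contains concluding remarks.

All graphs are finite and simple.
We write $N(v)$ for the set of neighbors of $v$, and $G[X]$ for the subgraph induced by $X$.
An {\it $r$-set} is a set of $r$ colors.
A {\it diamond} is $K_4$ minus an edge.
The graph $L_0$ consists of a path $v_1v_2v_3v_4$ and two further vertices $x,y$, each adjacent to both $v_1$ and $v_4$.

\section{Proof of Theorem \ref{main}}

A {\it marked graph} is a subcubic graph containing no $K_4$, in which each edge is declared {\it hard} or {\it soft} and every triangle has a soft edge.
A subgraph is {\it hard} if all its edges are hard.
A {\it valid coloring} assigns a $5$-element subset of $[14]$ to each vertex so that the ends of a hard edge share no color and the ends of a soft edge share at most two colors.
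Theorem \ref{main} is the case of the following theorem in which all edges are hard.

\begin{theorem} \label{strong main}
Every marked graph has a valid coloring.
\end{theorem}

A {\it minimum counterexample} is a marked graph with no valid coloring that has as few vertices as possible and, subject to this, as few soft edges as possible.

\begin{lemma} \label{structure}
Every minimum counterexample $G$ has the following properties.
\begin{enumerate}
\item[(M1)] The triangles are pairwise vertex-disjoint, each has exactly one soft edge, and there are no other soft edges.
\item[(M2)] No hard subgraph is isomorphic to $L_0$.
\item[(M3)] If $\lvert V(G) \rvert>6$, then there is no hard $4$-cycle.
\end{enumerate}
\end{lemma}

An {\it optimal partition} of $G$ is a partition $(A,B,S)$ of $V(G)$ into three possibly empty independent sets with $\lvert S \rvert$ minimum.
Here independence refers to all edges, hard and soft.
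Every marked graph has an optimal partition by Brooks' Theorem.

\begin{lemma} \label{components}
Let $(A,B,S)$ be an optimal partition of a subcubic graph $G$.
Then every component $D$ of $G[A \cup S]$ is of one of the following types.
\begin{enumerate}
\item[] Type 1: every vertex of $V(D) \cap S$ has degree two in $D$, and $\lvert E(D) \rvert \leq \lvert V(D) \rvert$.
\item[] Type 2: $D$ is a path $v_1v_2 \dots v_k$ with $k$ even, where $v_i \in S$ for odd $i$ and $v_i \in A$ for even $i$.
\end{enumerate}
\end{lemma}

The next lemma describes one round.

\begin{lemma} \label{round}
Let $G$ be a marked graph satisfying (M1)--(M3), and let $(A,B,S)$ be an optimal partition of $G$.
Then there is a function $g:V(G) \rightarrow 2^{[7]}$ with
$$\lvert g(v) \rvert = \begin{cases} 1 & \text{if } v \in B, \\ 4 & \text{if } v \in A, \\ 4-\lvert N(v) \cap A \rvert & \text{if } v \in S, \end{cases}$$
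such that the ends of a hard edge share no color and the ends of a soft edge share at most one color.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{strong main}:}
Suppose that $G$ is a minimum counterexample, and let $(A,B,S)$ be an optimal partition of $G$.
Then $(B,A,S)$ is optimal as well.
By Lemma \ref{structure}, we can apply Lemma \ref{round} to both partitions.
Use the colors $1,\dots,7$ for the first and $8,\dots,14$ for the second, and give each vertex the union of its two sets.
A vertex of $A \cup B$ gets five colors, and $s \in S$ gets $8-\lvert N(s) \rvert \geq 5$ colors.
The ends of a hard edge share no color, and the ends of a soft edge share at most two.
Discarding surplus colors gives a valid coloring, a contradiction.
$\Box$

\section{Structure of minimum counterexamples}

\noindent{\bf Proof of Lemma \ref{structure}:}
By minimality, $G$ is connected.

\medskip

\noindent{\bf Claim 1:} $G$ contains no diamond.

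\noindent{\bf Proof of Claim 1:}
Suppose that the ends of an edge $m_1m_2$ have two common neighbors $z_1,z_2$.
These are non-adjacent since $G$ has no $K_4$.
Take a valid coloring $f$ of $G-\{m_1,m_2,z_1,z_2\}$.
Each $z_i$ has at most one colored neighbor; let $X_i$ be the $5$-set on this neighbor, or any $5$-set if there is none.
Choose a $4$-set $K$ disjoint from $X_1 \cup X_2$ and distinct colors $\alpha_1,\alpha_2$ with $\alpha_i \notin K \cup X_i$.
Put $f(z_i)=K \cup \{\alpha_i\}$.

Eight colors lie outside $f(z_1) \cup f(z_2)$.
If $m_1m_2$ is soft, give $m_1$ and $m_2$ five of them each, with two in common.
Otherwise each $z_i$ has a soft edge to $m_1$ or $m_2$.
Give $\alpha_i$ to the other end of one such edge, for $i=1,2$, and use the eight colors to complete $f(m_1)$ and $f(m_2)$ to disjoint $5$-sets.
In both cases the coloring is valid, a contradiction.
$\Box$

\medskip

In a subcubic graph, two triangles with a common vertex have a common edge.
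So the triangles of $G$ are pairwise vertex-disjoint by Claim 1.
Every soft edge is the only soft edge of some triangle, since otherwise declaring it hard would give a counterexample with fewer soft edges.
This proves (M1).

To prove (M2), suppose that $L$ is a hard copy of $L_0$, labeled as in Section 2.
By Claim 1, $x$ and $y$ are non-adjacent.
For $i=2,3$, let $z_i$ be the third neighbor of $v_i$, if there is one.
If $z_i \in \{x,y\}$, then $v_iz_i$ is soft, because it forms a triangle with two edges of $L$.

\medskip

\noindent{\bf Claim 2:} Let $f$ be a valid coloring of $G-V(L)$, and let $Z_2,Z_3$ be sets of at most five colors each.
Then we can choose $5$-sets $f(x)$ and $f(y)$, each avoiding the colors of the neighbor of that vertex outside $L$, so that $U=f(x) \cup f(y)$ satisfies $\lvert U \rvert=6$ and $\lvert U \cap Z_i \rvert \leq 4$ for $i=2,3$.

\noindent{\bf Proof of Claim 2:}
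Let $X$ and $Y$ be the $5$-sets that $x$ and $y$ must avoid, chosen arbitrarily if there is no such neighbor.
Let $K$ be a $4$-set disjoint from $X \cup Y$.
Among the five colors outside $K \cup X$, choose $\alpha$ lying in no $Z_i$ with $\lvert K \cap Z_i \rvert \geq 3$.
This is possible, as each such $Z_i$ has at most two colors outside $K$.
Similarly, among the five colors outside $K \cup Y$, choose $\beta \neq \alpha$ lying in no $Z_i$ with $\lvert K \cap Z_i \rvert=4$.
Then $f(x)=K \cup \{\alpha\}$ and $f(y)=K \cup \{\beta\}$ are as desired.
$\Box$

\medskip

\noindent{\bf Claim 3:} Let $U$ be a $6$-set, and let $Z_2,Z_3$ be sets of at most five colors each such that
$$\lvert U \cap Z_2 \rvert \leq 4, \quad \lvert U \cap Z_3 \rvert \leq 4, \quad \lvert Z_2 \cap Z_3 \rvert \leq 4, \quad \lvert U \cap Z_2 \cap Z_3 \rvert \leq 2.$$
Then the path $v_1v_2v_3v_4$ has a $(14:5)$-coloring in which $v_1$ and $v_4$ avoid $U$, $v_2$ avoids $Z_2$, and $v_3$ avoids $Z_3$.

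\noindent{\bf Proof of Claim 3:}
Two sets of size at least $r$ whose union has size at least $2r$ have disjoint $r$-element subsets.
So we can give $v_2$ and $v_3$ disjoint $2$-sets from $U-Z_2$ and $U-Z_3$, respectively.
After these four colors are removed, $[14]-Z_2$ and $[14]-Z_3$ have at least five colors each and at least six together.
Hence we can complete $f(v_2)$ and $f(v_3)$ to disjoint $5$-sets.
Now $\lvert U \cup f(v_i) \rvert \leq 9$ for $i=2,3$, so five colors are left for each of $v_1$ and $v_4$.
$\Box$

\medskip

Assume first that one of $v_2z_2$ and $v_3z_3$ is a soft edge, say $v_2z_2$.
Take a valid coloring $f$ of $G-V(L)$.
Put $Z_3=f(z_3)$ if $z_3$ exists and is outside $L$, and $Z_3=\emptyset$ otherwise.
Color $x$ and $y$ by Claim 2, applied to $\emptyset$ and $Z_3$.
If $z_3 \in \{x,y\}$, redefine $Z_3$ to be any $3$-element subset of $f(z_3)$.
In all cases, $\lvert U \cap Z_3 \rvert \leq 4$.
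Obtain $Z_2$ from $f(z_2)$ by deleting two colors, as many as possible of them from $U \cap Z_3$.
Then $\lvert Z_2 \rvert=3$ and $\lvert U \cap Z_2 \cap Z_3 \rvert \leq 2$, so Claim 3 completes a valid coloring of $G$, a contradiction.

So each of $v_2z_2$ and $v_3z_3$ is hard or absent.
Hence $z_2$ and $z_3$, when they exist, are distinct and outside $L$.
Let $G'$ be obtained from $G-V(L)$ by adding a soft edge $z_2z_3$ if both vertices exist and are non-adjacent.
A $K_4$ in $G'$ would give a diamond in $G$, so $G'$ is a marked graph and has a valid coloring $f$.
Put $Z_i=f(z_i)$, or $Z_i=\emptyset$ if $z_i$ does not exist.
Then $\lvert Z_2 \cap Z_3 \rvert \leq 2$, and Claims 2 and 3 extend $f$ to $G$.
This contradiction proves (M2).

Finally, suppose that $\lvert V(G) \rvert>6$ and that $pqp'q'$ is a hard $4$-cycle.
It is induced by Claim 1.
Obtain $G'$ by identifying $p$ with $p'$ and $q$ with $q'$, and replacing each set of parallel edges by one edge, which is hard if any of them was hard.
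Then $G'$ is connected and subcubic and has at least five vertices, so it contains no $K_4$.
A hard triangle of $G'$ through exactly one of the two new vertices would give a hard copy of $L_0$ in $G$.
Any other hard triangle of $G'$ would give a hard triangle in $G$.
So $G'$ is a marked graph, and a valid coloring of $G'$ induces one of $G$.
This contradiction proves (M3).
$\Box$

\bigskip

\noindent{\bf Proof of Lemma \ref{components}:}
Every $s \in S$ has a neighbor in $A$ and a neighbor in $B$, or else $s$ could be moved out of $S$.
So every vertex of $V(D) \cap S$ has degree one or two in $D$.
Let $n_A$ and $n_S$ be the numbers of vertices of $D$ in $A$ and in $S$, and let $\ell$ be the number of vertices of $V(D) \cap S$ with degree one in $D$.
Then $\lvert E(D) \rvert=2n_S-\ell$.
Exchanging $A$ and $S$ on $D$ gives another partition into independent sets, so $n_S \leq n_A$.

If $\ell=0$, then $D$ is of Type 1.
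If $\ell \geq 1$, then
$$2n_S-1 \geq \lvert E(D) \rvert \geq n_A+n_S-1 \geq 2n_S-1.$$
So $D$ is a tree with $n_A=n_S$, and exchanging $A$ and $S$ on $D$ gives another optimal partition.
Applied to that partition, the first sentence of this proof shows that every vertex of $V(D) \cap A$ has a neighbor in $B$.
Therefore $D$ has maximum degree at most two, and it is of Type 2.
$\Box$

\section{Avoiding colorings}

In this section all colors belong to $[7]$.
Following \cite{liu}, given sets $F(v)$ of forbidden colors, we call a set-valued function $g$ {\it $F$-avoiding} if $g(v) \cap F(v)=\emptyset$ for every $v$.
When a vertex $a$ is to receive four colors, we specify instead the $3$-set $M(a)=[7]-g(a)$, which must contain $F(a)$.

\begin{lemma} \label{type 1}
Let $D$ be a connected subcubic graph with bipartition $(A,S)$ such that every vertex of $S$ has degree two and $\lvert E(D) \rvert \leq \lvert V(D) \rvert$.
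Assume that $\lvert F(v) \rvert \leq 3-\deg_D(v)$ for every vertex $v$.
Then some $F$-avoiding function gives four colors to each vertex of $A$, two colors to each vertex of $S$, and disjoint sets to adjacent vertices.
\end{lemma}

\begin{pf}
We use induction on $\lvert V(D) \rvert$; the case of one vertex is clear.
Assume that $D$ has a vertex $a$ of degree one.
Then $a \in A$.
Let $s$ be its neighbor, and let $a'$ be the other neighbor of $s$.
Enlarge $F(a)$ to a $2$-set, and pick $c \in F(a)-F(s)$.
Add $c$ to $F(a')$, and color $D-\{a,s\}$ by induction.
Then $c \in M(a')$, and we can pick $c' \in M(a')-(F(s) \cup \{c\})$.
Put $g(s)=\{c,c'\}$, and let $M(a)$ be a $3$-set containing $F(a) \cup \{c'\}$.

Otherwise $D$ is an even cycle, and we use the standard kernel argument (see \cite{g}).
Orient $D$ cyclically, and consider the seven colors in turn.
For each color, let $W$ be the set of vertices that may use it and still need more colors.
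Give the color to an independent subset of $W$ that contains the successor of every other vertex of $W$.
Such a subset is found by taking alternate vertices, starting from the last vertex of each component of $D[W]$ that is a path.
Suppose that $v$ has too few colors at the end.
Then each of the at least six colors outside $F(v)$ went to $v$ or to its successor.
But these two vertices have at most $4+2-1=5$ colors together, a contradiction.
\end{pf}

\bigskip

Let $P=v_1v_2 \dots v_k$ be a path with $k$ even, whose edges are hard or soft.
We call $P$ {\it rigid} if $k \geq 4$ and every edge of $P$ other than $v_1v_2$ is hard.
An $F$-avoiding function $g$ on $V(P)$ is {\it suitable} if
\begin{itemize}
\item $\lvert g(v_1) \rvert=3$, $\lvert g(v_i) \rvert=4$ for even $i$, and $\lvert g(v_i) \rvert=2$ for odd $i \geq 3$;
\item the ends of $v_1v_2$ and of every hard edge share no color, and the ends of every other edge share at most one color.
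\end{itemize}

\begin{lemma} \label{path}
Let $P=v_1v_2 \dots v_k$ be a path with $k$ even whose soft edges form a matching.
Assume that $F(v_1)$ and $F(v_k)$ have one or two colors each, that $F(v_i)=\{c_i\}$ for $1<i<k$, and that $F(v_1) \cap F(v_2)=\emptyset$.
If $P$ has no suitable function, then $P$ is rigid.
If in addition $c_{k-1} \notin F(v_k)$, then the following hold.
\begin{enumerate}
\item $\lvert F(v_1) \rvert=\lvert F(v_k) \rvert=2$, and every color lies in as many of the sets $F(v_1),F(v_3),\dots,F(v_{k-3})$ as of the sets $F(v_4),F(v_6),\dots,F(v_k)$.
\item If $k \geq 6$, then $\lvert F(v_1) \cup F(v_3) \rvert=\lvert F(v_{k-2}) \cup F(v_k) \rvert=3$.
\end{enumerate}
\end{lemma}

\begin{pf}
If $k=2$, then any $3$-set containing $F(v_2)$ and disjoint from $F(v_1)$ can serve as both $M(v_2)$ and $g(v_1)$.
So $k \geq 4$.
Define sets $O_k,O_{k-1},\dots,O_3$ in this order as follows.
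\begin{itemize}
\item $O_k=F(v_k)$ if $\lvert F(v_k) \rvert=2$, and $O_k=[7]$ otherwise.
\item For odd $j$, $O_j=O_{j+1}-\{c_j\}$ if both edges of $P$ at $v_j$ are hard, and $O_j=[7]$ otherwise.
\item For even $j<k$, $O_j=O_{j+1} \cup \{c_j\}$ if $c_j \notin O_{j+1}$, and $O_j=[7]$ otherwise.
\end{itemize}
All these sets are nonempty, and
\begin{equation} \label{monotone}
\lvert O_j \rvert \geq \min\{\lvert O_{j+2} \rvert,6\} \quad \text{for odd $j$ with } 3 \leq j \leq k-3.
\end{equation}

\noindent{\bf Claim 1:} Let $j \geq 3$ be odd.
If $M(v_{j-1})$ has been chosen and meets $O_j$, then we can color $v_j,\dots,v_k$ so that all requirements involving these vertices are met.

\noindent{\bf Proof of Claim 1:}
We use downward induction on $j$.
For every $c \in O_{j+1}$, there is a set $N_c$ of at most two colors that contains $F(v_{j+1}) \cup \{c\}$ and, if $j+1<k$, meets $O_{j+2}$.
Indeed, $F(v_{j+1}) \cup \{c\}$ itself works unless $j+1<k$ and $c=c_{j+1} \notin O_{j+2}$, and in that case we add any color of $O_{j+2}$ to $\{c\}$.

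If both edges at $v_j$ are hard, pick $c \in M(v_{j-1}) \cap O_j$ and $c' \in M(v_{j-1})-\{c,c_j\}$.
Put $g(v_j)=\{c,c'\}$, and let $M(v_{j+1})$ be a $3$-set containing $N_c \cup \{c'\}$.

Otherwise exactly one edge at $v_j$ is hard; let $w$ be its other end.
Pick $c \in O_{j+1}$ and $c' \in M(v_{j-1})-\{c_j\}$, and again let $M(v_{j+1})$ be a $3$-set containing $N_c \cup \{c'\}$.
Give $v_j$ the color $c'$ and one color from $M(w)-\{c',c_j\}$.
Only the latter can be shared with the other end of the soft edge.

In both cases, either $j+1=k$ or the induction hypothesis applies to $j+2$.
$\Box$

\medskip

Suppose that some $c \in O_3$ is not in $F(v_1)$.
Take a $3$-set containing $c$ and $c_2$ and disjoint from $F(v_1)$ as both $M(v_2)$ and $g(v_1)$.
Then Claim 1 gives a suitable function, a contradiction.
Hence $O_3 \subseteq F(v_1)$, and (\ref{monotone}) gives $\lvert O_j \rvert \leq 2$ for every odd $j$.
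In particular, $P$ is rigid.

Now assume that $c_{k-1} \notin F(v_k)$.
Then $\lvert O_{k-1} \rvert \geq 2$, so $\lvert O_j \rvert=2$ for every odd $j$.
It follows that $O_{k-1}=F(v_k)$ and $O_3=F(v_1)$.
Moreover, for each even $j$ with $4 \leq j \leq k-2$, the set $O_{j-1}$ arises from $O_{j+1}$ by adding the color $c_j \notin O_{j+1}$ and then removing the color $c_{j-1} \in O_j$.
Counting the additions and removals of each color proves Statement 1.
For $k \geq 6$ we have $c_3 \notin O_3$ and $c_{k-2} \notin O_{k-1}$, which proves Statement 2.
\end{pf}

\section{Choosing the precoloring}

\noindent{\bf Proof of Lemma \ref{round}:}
Let $H=G[A \cup S]$.
From now on, a {\it path} means a component of $H$ of Type 2, with its vertices named $v_1,\dots,v_k$ as in Lemma \ref{components}.
By (M1), the soft edges form a matching.

We modify $G$ in three steps, without changing $H$.
First, delete all soft edges between $B$ and $V(H)$.
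Second, for each path in which $v_1v_2$ is soft, delete the edge $v_1u$, where $u \in B$ is the third vertex of the triangle containing $v_1v_2$.
Third, attach new vertices of degree one to vertices of $H$ until every vertex of $H$ has degree three.
Let $C$ consist of $B$ and the new vertices.
Until the last paragraph of the proof, adjacency refers to the modified graph, and $N^*(v)$ is the set of neighbors of $v \in V(H)$ in $C$.
So $\lvert N^*(v) \rvert=3-\deg_H(v)$, and the remaining edges between $B$ and $V(H)$ are hard.
Since $G$ has no hard triangle, and by the second step, every path satisfies
\begin{equation} \label{no triangle}
N^*(v_i) \cap N^*(v_{i+1})=\emptyset \quad \text{if $i=1$ or $v_iv_{i+1}$ is hard.}
\end{equation}

A path $P$ {\it separates} every vertex of $N^*(v_1)$ from every vertex of $N^*(v_2)$.
If $P$ is rigid, it also separates every vertex of $N^*(v_{k-1})$ from every vertex of $N^*(v_k)$.
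By (\ref{no triangle}), no vertex is separated from itself.

Let $P$ be rigid.
Its {\it odd slots} are the edges between $C$ and $\{v_1,v_3,\dots,v_{k-3}\}$, and its {\it even slots} are the edges between $C$ and $\{v_4,v_6,\dots,v_k\}$.
So odd slots end in $S$, even slots end in $A$, and the only edges between $C$ and $P$ that are not slots are those at $v_2$ and $v_{k-1}$.
For $u \in C$, let $\sigma_P(u)$ be the number of odd slots of $P$ at $u$ minus the number of even slots of $P$ at $u$.
We call $P$ {\it closed} if $\sigma_P(u)=0$ for all $u \in C$, and {\it open} otherwise.
For closed $P$, a vertex of $C$ that is incident with a slot of $P$ is incident with exactly one odd slot and one even slot of $P$, because its degree is at most three.

\medskip

\noindent{\bf Claim 1:} A closed path has $k \geq 6$ and $N^*(v_1) \neq N^*(v_k)$.

\noindent{\bf Proof of Claim 1:}
A closed path with $k=4$ has $N^*(v_1)=N^*(v_4)$, so it suffices to rule out $N^*(v_1)=N^*(v_k)=\{x,y\}$.
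In that situation $x$ and $y$ are not new vertices, so $v_1xv_ky$ is a hard $4$-cycle of $G$.
If $k \geq 6$, this contradicts (M3).
Let $k=4$.
Since $v_1$ has no new neighbor, $v_1v_2$ is hard.
So $P$, $x$ and $y$ form a hard copy of $L_0$, contrary to (M2).
$\Box$

\medskip

For a closed path $P$, let $T=N^*(v_1) \cup N^*(v_3)$ and $T'=N^*(v_{k-2}) \cup N^*(v_k)$.
Each of these sets has exactly three vertices, since no vertex is incident with two odd slots or two even slots of $P$.
Write $N^*(v_2)=\{u_2\}$ and $N^*(v_{k-1})=\{u_{k-1}\}$.
By (\ref{no triangle}), $u_2 \notin T$ and $u_{k-1} \notin T'$.

\medskip

\noindent{\bf Claim 2:} For every closed path $P$, one of $T$ and $T'$ contains distinct vertices $p,q$ such that no path separates $p$ from $q$, and $\sigma_{P'}(p)\sigma_{P'}(q) \geq 0$ for every rigid path $P'$.

\noindent{\bf Proof of Claim 2:}
Assume first that $u_{k-1} \notin T$.
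Then each vertex of $T$ has two neighbors in $P$ and at most one neighbor outside $P$.
Choose $p,q \in T$ such that both or neither have a neighbor in $A-V(P)$.
They are not separated by $P$, since every pair separated by $P$ contains $u_2$ or $u_{k-1}$.
If another path $P'$ separated them, or if $\sigma_{P'}(p)\sigma_{P'}(q)<0$, then one of them would have a neighbor in $A \cap V(P')$ and the other a neighbor in $S \cap V(P')$.
This contradicts their choice.

Assume next that $u_{k-1} \in T$ and that some $q \in T-\{u_{k-1}\}$ is not in $N^*(v_k)$.
Take $p=u_{k-1}$.
All three neighbors of $p$ lie in $P$, so $\sigma_{P'}(p)=0$ for every rigid path $P'$.
Also, $p$ is separated only from the vertices of $N^*(v_k)$ and possibly from $u_2$, and $q$ is none of these.

So we may assume that $T=\{u_{k-1}\} \cup N^*(v_k)$.
By the same arguments at the other end of $P$, we may assume that $T'=\{u_2\} \cup N^*(v_1)$.
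As $u_2 \notin T$, we have $u_2 \notin N^*(v_k)$.
Hence $N^*(v_k) \subseteq T'-\{u_2\}=N^*(v_1)$, contrary to Claim 1.
$\Box$

\medskip

For each closed path, fix a pair $\{p,q\}$ as in Claim 2.
These pairs are disjoint, because each of $p$ and $q$ has two neighbors in its path.
Partition $C$ into {\it classes}: the fixed pairs, and singletons.
For a class $K$, put $\sigma_P(K)=\sum_{u \in K}\sigma_P(u)$.
By Claim 2, no class contains two separated vertices, and every open path $P$ has a class $K$ with $\sigma_P(K) \neq 0$.

\medskip

\noindent{\bf Claim 3:} There is a function $\phi:C \rightarrow [7]$ such that
\begin{enumerate}
\item[(a)] $\phi$ is constant on every class;
\item[(b)] separated vertices have different colors;
\item[(c)] for every open path $P$, some color $c$ satisfies $\sum_{u \in \phi^{-1}(c)}\sigma_P(u) \neq 0$.
\end{enumerate}

\noindent{\bf Proof of Claim 3:}
Color the classes one at a time, in any order.
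For an open path $P$, we enforce (c) when we reach the last class $K$ with $\sigma_P(K) \neq 0$.
At most one color for $K$ makes all seven sums in (c) vanish.
We charge this forbidden color to a slot of $P$ at $K$.
A color forbidden by (b) is charged to the edge at $K$ that causes the separation.

Every edge between $K$ and a vertex $v$ of a path is charged at most two colors.
Indeed, if $k=2$ or $v \in \{v_2,v_{k-1}\}$, then the edge is not a slot, and it separates its end in $K$ from at most two vertices.
Otherwise it separates that end from at most one vertex, and it is charged at most one more color for (c).
So at most six colors are forbidden for a singleton.

Let $K$ be the pair of a closed path $P$.
Four of the edges at $K$ are slots of $P$, and together they forbid at most the two colors of $u_2$ and $u_{k-1}$.
There are at most two other edges at $K$, and they forbid at most four colors.
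So again at most six colors are forbidden, and one of the seven colors is available.
$\Box$

\medskip

Put $g(u)=\{\phi(u)\}$ for $u \in B$, and $F(v)=\phi(N^*(v))$ for $v \in V(H)$.
Color the components of Type 1 by Lemma \ref{type 1}.
Suppose that some path $P$ has no suitable function.
By (b) and Lemma \ref{path}, $P$ is rigid and satisfies Statements 1 and 2 of that lemma.
Statement 1 says that every color occurs on equally many odd and even slots of $P$, so $P$ is closed by (c).
Then $k \geq 6$, and Statement 2 says that $\phi$ is injective on each of $T$ and $T'$.
This contradicts (a).
So every path has a suitable function, and $g$ is now defined on $V(G)$, with sets of the required sizes.

It remains to restore the deleted edges.
The ends of a deleted soft edge share at most one color, because its end in $B$ has only one color.
Consider an edge $v_1u$ deleted in the second step, so that $v_1v_2$ is soft.
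If $\phi(u) \in g(v_1)$, replace this color in $g(v_1)$ by a color outside $g(v_1) \cup F(v_1)$, a set of size at most five.
Then $v_1$ shares at most one color with $v_2$ and none with its other neighbors in $G$.
This completes the proof.
$\Box$

\section{Concluding remarks}

The proof gives a polynomial-time algorithm.
The reductions in Section 4 are local, and $S$ does not really have to be a smallest class.
The proof of Lemma \ref{components} only uses that $\lvert S \rvert$ cannot be decreased by moving one vertex, by exchanging two classes on one component, or by such an exchange followed by such a move.
A partition with this property is reached from any $3$-coloring after at most $\lvert V(G) \rvert$ improvements.

Corollary \ref{all b} is the complete answer for the class of all triangle-free subcubic graphs.
We do not improve the bound $11/4$ of \cite{dlp} on $\chi_f$ that holds once the two extremal graphs are excluded.
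Nor do we settle the conjectures that $\chi_f \leq 8/3$ for planar triangle-free subcubic graphs \cite{ht2} and, more generally, for those that avoid six specific subgraphs \cite{cgj}.
Our argument has no room to spare: a vertex of $A$ needs four colors in the first round, and its three neighbors may use the other three.
To go below $14/5$ in this way, one would have to make such neighbors share colors while keeping separated vertices apart.
A natural next question is whether every connected triangle-free subcubic graph, other than the two exceptions in \cite{dlp}, has an $(11:4)$-coloring.

\begin{thebibliography}{99}

\bibitem{b} R. L. Brooks, On colouring the nodes of a network, Proc. Cambridge Philos. Soc. 37 (1941), 194--197.

\bibitem{cgj} W. Cames van Batenburg, J. Goedgebeur and G. Joret, Large independent sets in triangle-free cubic graphs: beyond planarity, Adv. Comb. 2020:7.

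\bibitem{dlp} Z. Dvo\v{r}\'{a}k, B. Lidick\'{y} and L. Postle, $11/4$-colorability of subcubic triangle-free graphs, Adv. Comb. 2025:5.

\bibitem{dsv} Z. Dvo\v{r}\'{a}k, J.-S. Sereni and J. Volec, Subcubic triangle-free graphs have fractional chromatic number at most $14/5$, J. London Math. Soc. 89 (2014), 641--662.

\bibitem{f} S. Fajtlowicz, On the size of independent sets in graphs, Congr. Numer. 21 (1978), 269--274.

\bibitem{fkk} D. G. Ferguson, T. Kaiser and D. Kr\'{a}l', The fractional chromatic number of triangle-free subcubic graphs, European J. Combin. 35 (2014), 184--220.

\bibitem{g} F. Galvin, The list chromatic index of a bipartite multigraph, J. Combin. Theory Ser. B 63 (1995), 153--158.

\bibitem{hz} H. Hatami and X. Zhu, The fractional chromatic number of graphs of maximum degree at most three, SIAM J. Discrete Math. 23 (2009), 1762--1775.

\bibitem{ht} C. C. Heckman and R. Thomas, A new proof of the independence ratio of triangle-free cubic graphs, Discrete Math. 233 (2001), 233--237.

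\bibitem{ht2} C. C. Heckman and R. Thomas, Independent sets in triangle-free cubic planar graphs, J. Combin. Theory Ser. B 96 (2006), 253--275.

\bibitem{liu} C.-H. Liu, An upper bound on the fractional chromatic number of triangle-free subcubic graphs, SIAM J. Discrete Math. 28 (2014), 1102--1136.

\bibitem{lp} L. Lu and X. Peng, The fractional chromatic number of triangle-free graphs with $\Delta \leq 3$, Discrete Math. 312 (2012), 3502--3516.

\bibitem{s} W. Staton, Some Ramsey-type numbers and the independence ratio, Trans. Amer. Math. Soc. 256 (1979), 353--370.

\end{thebibliography}

\end{document}
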